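\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs of square function estimates]{Short proofs of the square function estimates for degenerate curves and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Schippa's $L^4$ square function estimates for the curves $(t,t^k)$, for the cones over them, and for the cone over the complex parabola. For the curves, biorthogonality follows from one convexity inequality. For the cones, we start from the interlacing of frequencies observed by Cushman--Demeter--Wu and prove an exact identity, which bounds the product of two adjacent groups of sectors without loss. Bisection then gives the estimate. The complex cone is reduced to the real one by taking real and imaginary parts. In both conical estimates the loss $\delta^{-\varepsilon}$ improves to a power of $\log(1/\delta)$.
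\end{abstract}

\maketitle

\section{Introduction}

This note is about $L^4$ square function estimates for plane curves with a flat point and for cones. The prototype is due to C\'ordoba and Fefferman \cite{Cordoba,Fefferman}. If $\hat F$ is supported in the $\delta$-neighbourhood of an arc of the parabola, and $F=\sum_\theta F_\theta$ is decomposed along a finitely overlapping covering by rectangles of size $\delta^{\frac12}\times\delta$, then
\begin{equation}
\label{eq:CF}
\|F\|_{L^4(\R^2)}\lesssim\Big\|\Big(\sum_\theta|F_\theta|^2\Big)^{\frac12}\Big\|_{L^4(\R^2)}.
\end{equation}
Schippa \cite[Theorems~1.1--1.3]{Schippa} established three generalizations of \eqref{eq:CF}. We give simpler proofs of all three.

Throughout, $0<\delta\le\frac12$, and $\mathcal N_\delta$ denotes the $\delta$-neighbourhood. Given a covering, $F=\sum_\theta F_\theta$ is any decomposition into Schwartz functions with $\supp\hat F_\theta\subseteq\theta$, for instance by a smooth partition of unity. Implicit constants may depend on the curve and on the constants defining the covering, but not on $\delta$. In the proofs we take $\delta$ small, since otherwise there are $O(1)$ pieces and the Cauchy--Schwarz inequality suffices.

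\smallskip

Fix an integer $k\ge2$ and let $\gamma_k=\{(t,t^k):|t|\le1\}$. This curve stays within $O(\delta)$ of its tangent at $t$ over the length\footnote{This is the length used in Sections 2 and 3 of \cite{Schippa}. The numerator $\delta^{1/k}$ in the introduction of that paper is a misprint for $\delta^{1/2}$.}
\[
\ell(t)=\frac{\delta^{\frac12}}{(|t|+\delta^{\frac1k})^{\frac{k-2}{2}}}\le\delta^{\frac1k}.
\]
The canonical covering $\Theta_{\delta,k}$ of $\mathcal N_\delta(\gamma_k)$ consists of rectangles $\theta$ centered at points $(t_\theta,t_\theta^k)$, $|t_\theta|\lesssim1$, of tangential length $\sim\ell(t_\theta)$ and normal length $\sim\delta$. The centers are spaced so that only $O(1)$ of the $t_\theta$ lie within $O(\ell(t))$ of any given $t$.

\begin{theorem}
\label{thm:Curve}
Let $k\ge2$ and $F\in\mathcal S(\R^2)$ with $\supp\hat F\subseteq\mathcal N_\delta(\gamma_k)$. Then
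\[
\|F\|_{L^4(\R^2)}\lesssim\Big\|\Big(\sum_{\theta\in\Theta_{\delta,k}}|F_\theta|^2\Big)^{\frac12}\Big\|_{L^4(\R^2)}.
\]
\end{theorem}

In \cite{Schippa} the underlying biorthogonality is checked case by case, according to the sizes and distances of four frequencies. For pieces of equal length, related estimates were proved by Biggs--Brandes--Hughes \cite{BBH} and, with a sublevel set bound, by Bulj--Inami--Shiraki \cite{BIS}. We use the variable $t^{k/2}$, in which a single inequality covers all cases.

\smallskip

Next, let
\[
\mathcal C\gamma_k=\{h(t,t^k,1):\tfrac12\le h\le1,\ |ht|\le1\},
\]
and let $\Theta^{\mathcal C}_{\delta,k}$ be the covering of $\mathcal N_\delta(\mathcal C\gamma_k)$ by the planks over the canonical rectangles; see \eqref{eq:Plank}.

\begin{theorem}
\label{thm:Cone}
Let $k\ge2$ and $F\in\mathcal S(\R^3)$ with $\supp\hat F\subseteq\mathcal N_\delta(\mathcal C\gamma_k)$. Then
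\[
\|F\|_{L^4(\R^3)}\lesssim\log(1/\delta)^{\frac54}\Big\|\Big(\sum_{\theta\in\Theta^{\mathcal C}_{\delta,k}}|F_\theta|^2\Big)^{\frac12}\Big\|_{L^4(\R^3)}.
\]
\end{theorem}

With the larger factor $C_\varepsilon\delta^{-\varepsilon}$, this is due to Guth--Wang--Zhang \cite{GWZ} for $k=2$ and to Schippa for $k\ge3$. Schippa slices the cone into regions of comparable curvature, rescales them, and invokes a stable version of the theorem of \cite{GWZ}. That theorem rests on a Kakeya estimate for wave envelopes and an induction on scales. Of these steps we keep only the slicing.

The closest earlier work is that of Cushman--Demeter--Wu \cite{CDW}, who found a much shorter proof for $k=2$. Three ideas used below are theirs:
\begin{itemize}
\item the sectors in an additive relation between four frequencies interlace;
\item on a truncated cone, a relation with a repeated sector is trivial;
\item as a consequence, the antisymmetric sum $\sum_{a<c}\operatorname{Im}(f_a\overline{f_c})$ over the pieces $f_j$ is controlled in $L^2$.
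\end{itemize}
To get from this sum to $|F|^2$, they modulate the pieces and apply a truncated Hilbert transform in the index. This is combined with a bootstrap for the best constant in \cite[Theorem~1.1]{CDW}, and with a smooth dyadic decomposition of the kernel and a further overlap estimate in \cite[Theorem~1.4]{CDW}.

Our main simplification is to remove this passage. Cut the sectors into a left and a right group, with sums $G$ and $H$, and restrict the antisymmetric sum to pairs within a group. The interlacing terms in its square then cancel exactly against those in $|GH|^2$. This bounds $\|GH\|_2$ without loss, and an induction on the number of sectors finishes the proof. Moreover, one interpolation formula replaces the two geometric computations of \cite{CDW}, with determinants and with the quadratic form of the cone, and it applies to variable curvature. For $k=2$ we obtain the loss $\log(1/\delta)^{1/2}$, whereas \cite{CDW} reaches the sharp exponent $\frac14$. We do not claim that any of our logarithmic exponents is optimal.

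\smallskip

The third estimate concerns the complex cone
\[
\C\Gamma_2=\{h(w,w^2,1):\tfrac12\le h\le1,\ w\in\C,\ |hw|\le1\}\subseteq\C^2\times\R=\R^5
\]
and its covering $\Theta_{\delta,\C}$ by the planks \eqref{eq:ComplexPlank}.

\begin{theorem}
\label{thm:Complex}
Let $F\in\mathcal S(\R^5)$ with $\supp\hat F\subseteq\mathcal N_\delta(\C\Gamma_2)$. Then
\[
\|F\|_{L^4(\R^5)}\lesssim\log(1/\delta)\Big\|\Big(\sum_{\theta\in\Theta_{\delta,\C}}|F_\theta|^2\Big)^{\frac12}\Big\|_{L^4(\R^5)}.
\]
\end{theorem}

The proofs in \cite{Schippa,SchippaQuadratic} give the factor $C_\varepsilon\delta^{-\varepsilon}$ by rebuilding the multiscale argument of \cite{GWZ} in higher dimensions. Here the sectors have no natural order, so interlacing does not apply directly. We show that an additive relation on $\C\Gamma_2$ induces one on the real cone, for the real parts and for the imaginary parts separately. It then suffices to apply the real argument twice.

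\medskip

\emph{Outline of the paper.} Section \ref{section:Curves} contains the proof of Theorem \ref{thm:Curve} and a normalization of the covering, which is used again for the cones. In Section \ref{section:Cones} we prove the bilinear identity and the interlacing lemma, and deduce Theorem \ref{thm:Cone}. Theorem \ref{thm:Complex} is derived from the same two statements in Section \ref{section:Complex}. No result of the papers cited above is used.

\section{The estimate for curves of finite type}
\label{section:Curves}

All orthogonality in this note comes from Plancherel's theorem, in the following form. For Schwartz functions with compact Fourier supports,
\begin{equation}
\label{eq:Plancherel}
\int F_aF_b\overline{F_cF_d}\neq0\quad\Longrightarrow\quad\xi_1+\xi_2=\xi_3+\xi_4
\end{equation}
for some $\xi_1,\xi_2,\xi_3,\xi_4$ in the Fourier supports of $F_a,F_b,F_c,F_d$, respectively.

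\smallskip

We first normalize the covering. For $|t-t_\theta|\lesssim\ell(t_\theta)$ the second derivative of $t^k$ is $O(\delta/\ell(t_\theta)^2)$. By Taylor's theorem, every point of $\theta$ therefore has the form
\begin{equation}
\label{eq:PointsCurve}
(t,t^k+O(\delta)),\qquad|t-t_\theta|\lesssim\ell(t_\theta).
\end{equation}
Let $u(t)=\sgn(t)|t|^{k/2}$. Since $|u(t)-u(t')|\sim|t-t'|(|t|+|t'|)^{(k-2)/2}$, the conditions $|t-t'|\lesssim\ell(t)$ and $|u(t)-u(t')|\lesssim\delta^{1/2}$ are equivalent.

For $j\in\Z$, let $F_j$ be the sum of the $F_\theta$ with $j\le\delta^{-1/2}u(t_\theta)<j+1$. Each $F_j$ has $O(1)$ summands, so $\sum_j|F_j|^2\lesssim\sum_\theta|F_\theta|^2$. Only indices $|j|\lesssim\delta^{-1/2}$ occur. For a suitable constant $A$, the frequencies of $F_j$ have their parameter $t$ in the interval
\[
I_j=\{t:|u(t)-j\delta^{\frac12}|\le A\delta^{\frac12}\}.
\]

Let $M\ge4A$ be a large integer, independent of $\delta$. By the triangle inequality we may treat separately each $F_j$ with $|j|\le M$, for which there is nothing to prove, and each residue class modulo $M$ in the ranges $j>M$ and $j<-M$. Reflections of the coordinate axes reduce the second range to the first. So we may suppose that
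\begin{equation}
\label{eq:Thinning}
F=\sum_jF_j,\quad\text{where all $j$ exceed $M$ and are congruent modulo $M$.}
\end{equation}
Then $I_j\subseteq(0,\infty)$, and
\begin{equation}
\label{eq:Separation}
\dist(u(I_j),u(I_{j'}))\ge\tfrac12M\delta^{\frac12}\qquad(j\ne j').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Curve}]
Suppose that $\int F_aF_b\overline{F_cF_d}\ne0$. By \eqref{eq:Plancherel} and \eqref{eq:PointsCurve} there is $(t_1,t_2,t_3,t_4)\in I_a\times I_b\times I_c\times I_d$ with
\[
t_1+t_2=t_3+t_4,\qquad t_1^k+t_2^k=t_3^k+t_4^k+O(\delta).
\]
By symmetry and the first equation we may assume $t_1\le t_3\le t_4\le t_2$. Put $u_i=u(t_i)$. As $t_3-t_1=t_2-t_4$ and $u$ is increasing and convex on $(0,\infty)$, we have $0\le u_3-u_1\le u_2-u_4$. Hence
\[
\delta\gtrsim(u_2^2-u_4^2)-(u_3^2-u_1^2)\ge(u_2-u_4)(u_2+u_4-u_3-u_1)\ge(u_2-u_4)^2.
\]
Both differences are thus $O(\delta^{1/2})$, and for large $M$ the separation \eqref{eq:Separation} forces $a=c$ and $b=d$. So only quadruples with $\{a,b\}=\{c,d\}$ contribute to $\int|F|^4$, and $\int|F|^4\le2\int(\sum_j|F_j|^2)^2$.
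\end{proof}

\section{The estimate for cones over degenerate curves}
\label{section:Cones}

In this section the base curve may be the graph of any $\phi\in C^2(\R)$ with
\begin{equation}
\label{eq:Phi}
\phi(0)=\phi'(0)=0,\qquad|\phi''(t)|\sim|t|^{k-2}.
\end{equation}
For $k\ge3$ this includes the perturbed curves of \cite[Section~3]{Schippa}, suitably extended to $\R$. With points $t_\theta$ spaced as in the introduction and a fixed constant $C$, the planks are
\begin{equation}
\label{eq:Plank}
\begin{split}
\theta=\{&r(t_\theta,\phi(t_\theta),1)+s(1,\phi'(t_\theta),0)+v:\\
&\tfrac12\le r\le1,\ |s|\le C\ell(t_\theta),\ v\in\R^3,\ |v|\le C\delta\}.
\end{split}
\end{equation}
Dividing by the last coordinate and using Taylor's theorem as for \eqref{eq:PointsCurve}, we see that every point of $\theta$ has the form
\begin{equation}
\label{eq:PointsCone}
h(t,\phi(t)+O(\delta),1),\qquad h\sim1,\quad|t-t_\theta|\lesssim\ell(t_\theta).
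\end{equation}
Theorem \ref{thm:Cone} is the case $\phi(t)=t^k$ of the following result.

\begin{theorem}
\label{thm:GeneralCone}
Assume \eqref{eq:Phi}, and let $F_\theta\in\mathcal S(\R^3)$ have Fourier support in the plank \eqref{eq:Plank}. Then
\[
\Big\|\sum_\theta F_\theta\Big\|_{L^4(\R^3)}\lesssim\log(1/\delta)^{\frac54}\Big\|\Big(\sum_\theta|F_\theta|^2\Big)^{\frac12}\Big\|_{L^4(\R^3)}.
\]
\end{theorem}

\subsection{A bilinear identity}

Call a quadruple $(a,b,c,d)$ of indices \emph{trivial} if $\{a,b\}=\{c,d\}$. Call it \emph{interlacing} if the indices are distinct and exactly one of $c,d$ lies between $a$ and $b$. Both notions are invariant under
\begin{equation}
\label{eq:Symmetries}
a\leftrightarrow b,\qquad c\leftrightarrow d,\qquad(a,b)\leftrightarrow(c,d),
\end{equation}
and up to these symmetries interlacing means $a<c<b<d$. A family $f_1,\dots,f_N$ in $L^4$ is \emph{admissible} if
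\[
\int f_af_b\overline{f_cf_d}=0\quad\text{unless $(a,b,c,d)$ is trivial or interlacing.}
\]
Subfamilies of an admissible family are admissible. We write $S=(\sum_j|f_j|^2)^{1/2}$.

\begin{proposition}
\label{prop:Bilinear}
Let $f_1,\dots,f_N$ be admissible and $1\le\nu<N$. Then the sums $G=\sum_{j\le\nu}f_j$ and $H=\sum_{j>\nu}f_j$ satisfy $2\|GH\|_2^2\le\|S\|_4^4$.
\end{proposition}

\begin{proof}
We refer to $\{j\le\nu\}$ and $\{j>\nu\}$ as the two sides. If $a,b$ lie on the same side, let $\chi(a,b)=0$ and $\sigma(a,b)=\sgn(b-a)$. Otherwise, let $\chi(a,b)=1$ and $\sigma(a,b)=0$. With $V=\sum_{a,c}\sigma(a,c)f_a\overline{f_c}$, we prove the identity
\begin{equation}
\label{eq:Identity}
2\|GH\|_2^2+\|V\|_2^2=\sum_{a\ne b}\|f_af_b\|_2^2.
\end{equation}
This suffices, since the right-hand side is at most $\|S\|_4^4$.

We have $2GH=\sum_{a,b}\chi(a,b)f_af_b$. Also $|V|^2=-V^2$, because $\sigma$ is antisymmetric. Expanding, and symmetrizing $V^2$ in $c$ and $d$, we find
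\begin{equation}
\label{eq:Expansion}
4|GH|^2+2|V|^2=\sum_{a,b,c,d}W(a,b,c,d)\,f_af_b\overline{f_cf_d},
\end{equation}
where
\[
W(a,b,c,d)=\chi(a,b)\chi(c,d)-\sigma(a,c)\sigma(b,d)-\sigma(a,d)\sigma(b,c).
\]
This coefficient is invariant under \eqref{eq:Symmetries}. It vanishes on interlacing quadruples, since for $a<c<b<d$ there are three possibilities:
\begin{itemize}
\item if all four indices lie on one side, then $W=0-1+1$;
\item if $a$ or $d$ is alone on its side, then all three products vanish;
\item if $a,c$ lie on one side and $b,d$ on the other, then $W=1-1-0$.
\end{itemize}
So only trivial quadruples survive when \eqref{eq:Expansion} is integrated. For these,
\[
W(a,b,a,b)=W(a,b,b,a)=\chi(a,b)^2+\sigma(a,b)^2,
\]
which is $1$ for $a\ne b$ and $0$ for $a=b$. The integral of \eqref{eq:Expansion} therefore equals $2\sum_{a\ne b}\|f_af_b\|_2^2$, and \eqref{eq:Identity} follows.
\end{proof}

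The case of \eqref{eq:Identity} in which one side is empty is essentially the bound for the antisymmetric sum in \cite[Section~2]{CDW}. With the cut, we can pass from a bilinear to a linear estimate by bisection, a standard device (compare \cite{TVV}).

\begin{corollary}
\label{cor:Linear}
If $f_1,\dots,f_N$ is admissible and $N\le2^n$, then
\[
\Big\|\sum_jf_j\Big\|_4^2\le(1+\sqrt2\,n)\|S\|_4^2.
\]
\end{corollary}

\begin{proof}
We use induction on $n$. The case $N=1$ is clear. Otherwise write $\sum_jf_j=G+H$ as above, with at most $2^{n-1}$ terms on each side, and let $S_G,S_H$ be the square functions of the two sides. A quadruple with $a,b\le\nu<c,d$ is neither trivial nor interlacing, so $G^2$ and $H^2$ are orthogonal. By the induction hypothesis and Proposition \ref{prop:Bilinear},
\[
\begin{split}
\|(G+H)^2\|_2&\le\big(\|G\|_4^4+\|H\|_4^4\big)^{\frac12}+2\|GH\|_2\\
&\le\big(1+\sqrt2(n-1)\big)\big(\|S_G\|_4^4+\|S_H\|_4^4\big)^{\frac12}+\sqrt2\,\|S\|_4^2.
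\end{split}
\]
It remains to note that $S_G^4+S_H^4\le S^4$.
\end{proof}

\subsection{An interlacing lemma}

Admissibility will be checked with the next lemma. For $\psi(t)=t^2$ its conclusion is contained in \cite[Section~3]{CDW}.

\begin{lemma}
\label{lem:Interlacing}
For every $B\ge1$ there is $M_0$ with the following property. Let $\rho>0$, let $J$ be an interval, and let $\psi\in C^2(J)$ with $B^{-1}\le\psi''\le B$. Let $J_1<J_2<\cdots$ be subintervals of $J$ of length at most $B\rho$ and mutual distance at least $M_0\rho$. Suppose that $(t_1,t_2,t_3,t_4)\in J_a\times J_b\times J_c\times J_d$ and $h_i\in[B^{-1},B]$ satisfy
\begin{equation}
\label{eq:System}
\begin{gathered}
h_1+h_2=h_3+h_4,\qquad h_1t_1+h_2t_2=h_3t_3+h_4t_4,\\
|h_1\psi(t_1)+h_2\psi(t_2)-h_3\psi(t_3)-h_4\psi(t_4)|\le B\rho^2.
\end{gathered}
\end{equation}
Then $(a,b,c,d)$ is trivial or interlacing.
\end{lemma}

\begin{proof}
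Implicit constants depend only on $B$. Let $p$ be the affine function which agrees with $\psi$ at $t_1$ and $t_2$, or the tangent if $t_1=t_2$. The error formula for linear interpolation gives $\psi(t)-p(t)=\frac12\psi''(\tau)(t-t_1)(t-t_2)$ for some $\tau=\tau(t)\in J$. By the two equations in \eqref{eq:System}, we may replace $\psi$ by $\psi-p$ in the inequality. This yields
\begin{equation}
\label{eq:Key}
\alpha(t_3-t_1)(t_3-t_2)+\beta(t_4-t_1)(t_4-t_2)=O(\rho^2)
\end{equation}
with positive coefficients $\alpha,\beta\sim1$.

Suppose first that $\{a,b\}$ and $\{c,d\}$ are disjoint. Both terms in \eqref{eq:Key} then have modulus $\gtrsim M_0^2\rho^2$, so for large $M_0$ they have opposite signs. Thus exactly one of $t_3,t_4$ lies between $t_1$ and $t_2$, and the quadruple is interlacing.

Otherwise we may assume by symmetry that $a=c$, so that $|t_1-t_3|\lesssim\rho$. Exchanging the two pairs if necessary, we may also assume $|t_3-t_2|\le D:=|t_4-t_1|$. If $D\le\rho$, then $|t_4-t_2|\le2D+|t_1-t_3|\lesssim\rho$. If $D>\rho$, then \eqref{eq:Key} gives $D|t_4-t_2|\lesssim\rho D+\rho^2$, and again $|t_4-t_2|\lesssim\rho$. For large $M_0$ this forces $b=d$, and the quadruple is trivial.
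\end{proof}

\subsection{Slicing by curvature}

\begin{proof}[Proof of Theorem \ref{thm:GeneralCone}]
In view of \eqref{eq:PointsCone}, the normalization of Section \ref{section:Curves} applies, and we may assume \eqref{eq:Thinning}. After a reflection in the second coordinate, $\phi''>0$ on $(0,\infty)$.

Consider the slice formed by the indices $2^m\le j<2^{m+1}$. Set
\[
\lambda=(2^m\delta^{\frac12})^{\frac2k},\qquad\rho=\delta^{\frac12}\lambda^{-\frac{k-2}{2}},\qquad\psi=\lambda^{2-k}\phi.
\]
On the convex hull $J$ of the corresponding intervals $I_j$ we have $t\sim\lambda$, and hence $\psi''\sim1$ and $u'\sim\delta^{1/2}/\rho$. These intervals therefore have length $\lesssim\rho$ and, by \eqref{eq:Separation}, mutual distance $\gtrsim M\rho$. Since $\lambda^{2-k}\delta=\rho^2$, a relation $\xi_1+\xi_2=\xi_3+\xi_4$ between points \eqref{eq:PointsCone} of the slice gives the system \eqref{eq:System}. All constants here are independent of $m$, $M$ and $\delta$.

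For large $M$, Lemma \ref{lem:Interlacing} and \eqref{eq:Plancherel} thus show that the $F_j$ of each slice are admissible. Let $S_m$ be their square function. There are $O(\log(1/\delta))$ slices, each with $O(\delta^{-1/2})$ members. The triangle inequality, Corollary \ref{cor:Linear} and H\"older's inequality give
\[
\|F\|_4\lesssim\log(1/\delta)^{\frac12}\sum_m\|S_m\|_4\lesssim\log(1/\delta)^{\frac54}\Big(\sum_m\|S_m\|_4^4\Big)^{\frac14}.
\]
Since $\sum_mS_m^4\le(\sum_j|F_j|^2)^2$, the theorem follows.
\end{proof}

\begin{remark}
For $k=2$ the lemma applies to all indices in \eqref{eq:Thinning} at once, with $\psi=\phi$ and $\rho=\delta^{1/2}$. No slicing is needed, and the loss is $\log(1/\delta)^{1/2}$.
\end{remark}

\section{The estimate for the complex cone}
\label{section:Complex}

\subsection{Set-up}

The covering $\Theta_{\delta,\C}$ is indexed by the lattice points $z=\delta^{1/2}(m+in)$ with $m,n\in\Z$ and $|z|\lesssim1$. It consists of the planks
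\begin{equation}
\label{eq:ComplexPlank}
\begin{split}
\theta_{mn}=\{&r(z,z^2,1)+s(1,2z,0)+v:\\
&\tfrac12\le r\le1,\ s\in\C,\ |s|\le C\delta^{\frac12},\ v\in\R^5,\ |v|\le C\delta\}.
\end{split}
\end{equation}
Dividing by the last coordinate and using $w^2=z^2+2z(w-z)+(w-z)^2$, we see that for a suitable constant $A$ every point of $\theta_{mn}$ has the form
\begin{equation}
\label{eq:PointsComplex}
h(w,w^2+O(\delta),1),\qquad h\sim1,\quad|w-z|\le A\delta^{\frac12}.
\end{equation}
We write $F_{mn}=F_{\theta_{mn}}$. By the triangle inequality we may suppose that $m$ and $n$ each run through a single residue class modulo a large constant $M$.

\subsection{Passing to real and imaginary parts}

\begin{lemma}
\label{lem:RealParts}
Let $h_i\sim1$ be positive and $w_i\in\C$, and suppose that
\[
\begin{gathered}
h_1+h_2=h_3+h_4,\qquad h_1w_1+h_2w_2=h_3w_3+h_4w_4,\\
h_1w_1^2+h_2w_2^2=h_3w_3^2+h_4w_4^2+O(\delta).
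\end{gathered}
\]
Then the same three relations hold with $\operatorname{Re}w_i$ in place of $w_i$, and also with $\operatorname{Im}w_i$ in place of $w_i$.
\end{lemma}

\begin{proof}
Only the third relation needs proof. We have the identity
\[
(h_1+h_2)(h_1w_1^2+h_2w_2^2)-(h_1w_1+h_2w_2)^2=h_1h_2(w_1-w_2)^2.
\]
So, given the first two relations, the third is equivalent to
\begin{equation}
\label{eq:Variance}
h_1h_2(w_1-w_2)^2=h_3h_4(w_3-w_4)^2+O(\delta).
\end{equation}
The maps $\zeta\mapsto\frac12(|\zeta|\pm\operatorname{Re}\zeta)$ are Lipschitz and positively homogeneous, and they send $w^2$ to $(\operatorname{Re}w)^2$ and $(\operatorname{Im}w)^2$, respectively. Applying them to \eqref{eq:Variance} gives \eqref{eq:Variance} for the real parts and for the imaginary parts.
\end{proof}

\subsection{Conclusion of the argument}

We iterate the real estimate by means of random signs, as in multi-parameter Littlewood--Paley theory. For independent uniform signs $\epsilon_m$ and $\zeta_m\in\C$, Khintchine's inequality for the fourth moment reads
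\begin{equation}
\label{eq:Khintchine}
\Big(\sum_m|\zeta_m|^2\Big)^2\le\E\Big|\sum_m\epsilon_m\zeta_m\Big|^4\le3\Big(\sum_m|\zeta_m|^2\Big)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Complex}]
Let $P_m=\sum_nF_{mn}$ and $Q_n=\sum_m\epsilon_mF_{mn}$. The frequencies of $P_m$ have the form \eqref{eq:PointsComplex} with $|\operatorname{Re}w-m\delta^{1/2}|\le A\delta^{1/2}$. By Lemma \ref{lem:RealParts}, a relation $\xi_1+\xi_2=\xi_3+\xi_4$ between such frequencies gives the system \eqref{eq:System} with $t_i=\operatorname{Re}w_i$, $\psi(t)=t^2$ and $\rho=\delta^{1/2}$. For large $M$, Lemma \ref{lem:Interlacing} and \eqref{eq:Plancherel} show that $(P_m)$ is admissible. The same argument with imaginary parts shows that $(Q_n)$ is admissible for every choice of signs.

Both families have $O(\delta^{-1/2})$ members, and $\sum_m\epsilon_mP_m=\sum_nQ_n$. Put $\Lambda=\log(1/\delta)$. By Corollary \ref{cor:Linear}, the lower bound in \eqref{eq:Khintchine}, and Corollary \ref{cor:Linear} again,
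\[
\int|F|^4\lesssim\Lambda^2\int\Big(\sum_m|P_m|^2\Big)^2\le\Lambda^2\,\E\int\Big|\sum_nQ_n\Big|^4\lesssim\Lambda^4\,\E\int\Big(\sum_n|Q_n|^2\Big)^2.
\]
Minkowski's inequality and the upper bound in \eqref{eq:Khintchine} give pointwise
\[
\E\Big(\sum_n|Q_n|^2\Big)^2\le\Big(\sum_n\big(\E|Q_n|^4\big)^{\frac12}\Big)^2\le3\Big(\sum_{m,n}|F_{mn}|^2\Big)^2.
\]
Integrating and taking fourth roots proves the theorem.
\end{proof}

\end{document}
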